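\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\sS}{\mathbf{S}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{THEOREM}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Helicoidal minimal surfaces by continuation]{Helicoidal minimal surfaces of prescribed genus by continuation across an axis}
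\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A10; Secondary: 49Q05, 53C42}

\begin{abstract}
Hoffman, Traizet and White proved that $\sS^2\times\RR$ contains properly embedded minimal surfaces of every genus with helicoidal ends of any given pitch. We give a simpler proof. In the quotient by a half-turn, and in suitable coordinates, the surfaces become disks and their singular boundary becomes a Jordan curve that can be moved freely across the axis of the half-turn. One continuation argument then produces every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rosenberg \cite{Ros} described the helicoids of $\sS^2\times\RR$, and he constructed in that space properly embedded minimal surfaces of every genus that are asymptotic to a vertical cylinder. Hoffman, Traizet and White \cite{HTW13,HTW16} showed that every genus also occurs with ends asymptotic to a helicoid of any given pitch. This is theorem~1 of \cite{HTW13}, and the purpose of this paper is to prove all of it more simply. Those authors went on to obtain helicoids with handles in $\RR^3$ by letting the radius of the sphere tend to infinity. We do not reprove that step. It takes the conclusions of their theorem~1 as its hypotheses, so it applies to the surfaces constructed here.

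The problem is to span a certain curve $\Gamma$ by a minimal surface that is invariant under the half-turn $\rho_Y$ about a geodesic $Y$ and that meets $Y$ a prescribed number of times. The curve crosses itself at two points of $Y$. The original proof perturbs the metric to make all solutions nondegenerate, and resolves the crossings. It then proves a bridge theorem, with uniqueness, that matches the solutions before and after resolution. A parity theorem \cite{HW08} for the resolved curves gives a recursion for the number of solutions mod~$2$.

We replace these steps by two observations. First, square the complex coordinate normal to $Y$. The minimal surface equation in the quotient by $\rho_Y$ is then elliptic with Lipschitz coefficients across $Y$, and each crossing of $\Gamma$ becomes a straight line. Resolving a crossing amounts to translating that line. The ordinary implicit function theorem applies, and there is nothing to glue.

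Second, put $\Gamma$ in a family of curves $\Gamma_t$, $-1\le t\le1$, with $\Gamma_0=\Gamma$ and with $\Gamma_{\pm1}$ tiny. Follow the branch of solutions that starts with the small surface bounded by $\Gamma_1$. The branch cannot stop, and a locally constant sign keeps it from reaching $t=-1$. So the number of points on $Y$ is unbounded along it. That number changes only at $t=0$, one step at a time, so no step is skipped. The rigorous form of this argument uses the no-retraction theorem. It needs no generic metric, no parity theorem and no recursion.

The curve $\Gamma$, the notions of sign and of $Y$-surface, and the effect of resolving a crossing on the number of points on $Y$ are due to Hoffman, Traizet and White; see also \cite{HW08}. Section~\ref{nonperiodic} follows their argument, except for the area bound. Shrinking the boundary in a degree argument goes back to Tomi and Tromba \cite{TT} and White \cite{Whi89}. Proposition~\ref{no-end} is a version of the Leray--Schauder continuation principle \cite{LS}; see \cite{Whi26} for a degree theory of compact, open families of minimal surfaces with smooth boundary. Squaring a coordinate is a classical device at corners and branch points. It is used for two-valued minimal graphs in \cite{SW}.

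Sections~\ref{helicoids} and~\ref{main} fix notation and state the theorem. Section~\ref{quotient} describes the quotient, and section~\ref{general} collects general results and barriers. Section~\ref{periodic} reduces the periodic case to an existence theorem and a compactness theorem, which are proved in sections~\ref{moving} and~\ref{compactness}. Section~\ref{nonperiodic} treats the nonperiodic case, and the appendix treats noncongruence.

\section{Helicoids, signs and $Y$-surfaces}\label{helicoids}

By scaling, we take $\sS^2$ to be the unit sphere in $\RR^3$, with coordinates $p_1,p_2,p_3$. The height in $\sS^2\times\RR$ is $z$. The vertical lines $Z=\{p_3=1\}$ and $Z^*=\{p_3=-1\}$ meet $\{z=0\}$ at $O$ and $O^*$. Let $X$, $Y$ and $E$ be the great circles at height $0$ on which $p_2$, $p_1$ and $p_3$ vanish, respectively, and let $X^\pm=X\cap\{\pm p_1>0\}$. The half-turns about $X$, $Y$ and $Z$ are $\rho_X$, $\rho_Y$ and $\rho_Z=\rho_X\rho_Y$. The reflection $p_3\mapsto-p_3$ is $\mu_E$.

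For $c\ne0$, define real functions $v$ and $w$ by
\[
  v+iw=e^{-icz}(p_1+ip_2).
\]
The helicoids that contain $X$ and have axes $Z$ and $Z^*$ are the surfaces $H=\{w=0\}$. They are minimal and invariant under screw motions. The reflection $p_1\mapsto-p_1$ changes the sign of $c$ and only interchanges the labels $\pm$ in theorem~\ref{theorem1}, so we assume $c>0$. Put $H^\pm=\{\pm w>0\}$. The isometries $\rho_Y$ and $\mu_E$ preserve $w$ and $zv$, while $\rho_Z$ interchanges $H^+$ and $H^-$.

The set $X\cup Z\cup Z^*$ cuts $H$ into four \emph{quadrants}. Those on which $zv>0$ are \emph{positive}, and the other two are \emph{negative}. Suppose $M$ is an embedded minimal surface that meets $H$ near $O$ exactly in $X\cup Z$. Near $O$ it is a graph over $H$, and $M\cap H^+$ lies over two opposite quadrants. Their sign is the \emph{sign of $M$ at $O$}. The sign at $O^*$ is defined in the same way.

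An orientable, $\rho_Y$-invariant surface $M$ is a \emph{$Y$-surface} if $\rho_Y$ preserves its orientation and acts on $H_1(M,\ZZ)$ as $-1$.

\begin{lemma}\label{topology}
Let $M$ be a $\rho_Y$-invariant surface that meets $Y$ transversely, in exactly $2g+2$ points, all interior. If $M/\rho_Y$ is a closed (or open) disk, then $M$ is a connected $Y$-surface of genus $g$ with two boundary components (or ends).
\end{lemma}

\begin{proof}
The surface is a double cover of a disk branched at $2g+2$ points, which determines its topology. For a $1$-cycle $\gamma$, the cycle $\gamma+\rho_Y\gamma$ is the preimage of a cycle in the disk, so it bounds.
\end{proof}

\section{The Main Theorem}\label{main}

\begin{THEOREM}[Hoffman--Traizet--White]\label{theorem1}
Let $H$ be as above, let $g\ge1$, and let $0<h\le\infty$. There are embedded minimal surfaces $M_+$ and $M_-$ of genus $g$ in $\sS^2\times\RR$ such that the following hold for $s=\pm$.
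\begin{enumerate}[\upshape(1)]
\item If $h=\infty$, then $M_s$ is properly embedded without boundary. It has two ends, each asymptotic to a vertical translate of $H$ (possibly $H$ itself).
\item If $h<\infty$, then $M_s$ is a smooth compact surface in $\{|z|\le h\}$. It is bounded by the two great circles $\{v=0,\ z=\pm h\}$, which cross $H$ orthogonally on the axes.
\item The interior of $M_s$ meets $H$ exactly in $(X\cup Z\cup Z^*)\cap\{|z|<h\}$.
\item $M_s$ is a $Y$-surface.
\item $M_s$ meets $Y$ in exactly $2g+2$ points.
\item $M_s$ has sign $s$ at $O$.
\item For odd $g$, we have $M_-=\mu_EM_+$, and no orientation-preserving isometry of $\sS^2\times\RR$ takes $M_+$ to $M_-$.
\item For even $g$, we have $\mu_EM_s=M_s$, and no isometry of $\sS^2\times\RR$ takes $M_+$ to $M_-$.
\end{enumerate}
\end{THEOREM}

The case $h<\infty$ is called periodic, because repeated Schwarz reflection extends $M_s$ to a surface invariant under a screw motion. Until section~\ref{nonperiodic}, we fix $h<\infty$.

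\section{The quotient by $\rho_Y$}\label{quotient}

Near $Y$, write $(p_1,p_2,p_3)=(\sin x,\cos x\sin y,\cos x\cos y)$. The metric is
\[
  dx^2+k\,dy^2+dz^2,\qquad k=\cos^2x,
\]
so $\partial_y$ is a Killing field. The circle $Y$ is $\{x=z=0\}$, with $y=0$ at $O$ and $y=\pi$ at $O^*$, and $\rho_Y(x,y,z)=(-x,y,-z)$. A graph $y=f(x,z)$ is $\rho_Y$-invariant when $f$ is even, and it is minimal when
\begin{equation}\label{upstairs}
  \Div\frac{k\nabla f}{\sqrt{1+k|\nabla f|^2}}=0.
\end{equation}

Let $Q=(\sS^2\times\RR)/\rho_Y$. We make $Q$ a smooth manifold by using, near $Y$, the coordinates $y$ and
\[
  \xi=\xi_1+i\xi_2=\tfrac12(x+iz)^2 .
\]
With $r=\sqrt{x^2+z^2}$, we have
\[
  \xi_2=xz,\qquad r^2=2|\xi|,\qquad x^2=|\xi|+\xi_1,\qquad z^2=|\xi|-\xi_1.
\]
For even $f$, write $f(x,z)=F(\xi)$, and let $D$ denote differentiation in $\xi$. The change of variables is conformal, so $|\nabla f|=r|DF|$ and $\Delta f=r^2\Delta F$. The left side of \eqref{upstairs} is $r^2\Ll F$, where
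\begin{equation}\label{downstairs}
  \Ll F=\Div\frac{k\,DF}{\sqrt{1+2k|\xi|\,|DF|^2}}
       =a(\xi,DF):D^2F+b(\xi,DF).
\end{equation}
Both $k$ and $|\xi|$ are Lipschitz functions of $\xi$. Hence the matrix $a$ is continuous and positive definite, $a(0,\cdot)$ is the identity, and $b$ is bounded when $DF$ is. Thus the $L^p$ theory of elliptic equations \cite[Chapter~9]{GT} applies across $\xi=0$.

Near $O$, the helicoid is the graph of $f_H=\arcsin(\tan x\tan cz)$, and $H^+$ lies above it. The function $f_H$ is $xz$ times a smooth function of $x^2$ and $z^2$. So $F_H$ is $\xi_2$ times a smooth function of $\xi$ and $|\xi|$, and therefore is $C^{1,1}$. The cross $X\cup Z$ becomes the line $\{\xi_2=0,\ y=0\}$. The picture at $O^*$ is obtained by applying $\mu_E$, which sends $(\xi,y)$ to $(\xi,\pi-y)$.

\begin{lemma}\label{dictionary}
\begin{enumerate}[\upshape(1)]
\item If $F\in W^{2,4}$ solves $\Ll F=0$ near $0$, then $f$ is a smooth solution of \eqref{upstairs}. If $F$ is defined only on one side of $\{\xi_2=0\}$ and vanishes on that line, then $f$ is the restriction of a smooth solution to two opposite quadrants.
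\item If an even solution $f$ satisfies $|\nabla f|\le Cr$ and $|\nabla^2f|\le C$ for $r\le1$, then $|DF|+|\Delta F|\le C'$, where $C'$ depends only on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), extend $f$ by odd reflection in the second case. In both cases $f$ is a $C^1$ weak solution, hence smooth. In (2), equation \eqref{upstairs} and the bound $|\nabla k|\le2r$ give $|\Delta f|\le C'r^2$. Since $F$ is Lipschitz, $\Delta F$ has no singular part at $0$.
\end{proof}

\begin{definition}
An \emph{admissible disk} is a compact, embedded disk $\Sigma\subset Q$ of class $W^{2,4}$ (hence $C^1$) that is transverse to $Y$, also at boundary points. It is \emph{minimal} if it is minimal off $Y$. We write $n(\Sigma)$ for the number of interior points of $\Sigma$ on $Y$. We give admissible disks the $C^1$ topology.
\end{definition}

We denote by $S$ the preimage of $\Sigma$ in $\sS^2\times\RR$, and by $\Gamma$ the preimage of a curve $\gamma$. Other $\rho_Y$-invariant sets have the same name in $Q$ as in $\sS^2\times\RR$.

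\section{General results, area bounds and barriers}\label{general}

We use the following standard facts about minimal surfaces in $3$-manifolds. Total curvature means $\int|\II|^2$, where $\II$ is the second fundamental form.
\begin{enumerate}[\upshape(R1)]
\item If a sequence of minimal surfaces has bounded area and total curvature, and the boundaries and metrics converge smoothly, then a subsequence has locally bounded curvature outside a finite set. A definite amount of total curvature concentrates at each point of that set \cite{Whi87}.
\item A properly embedded minimal surface in a punctured ball, with finite area and total curvature, extends across the puncture as a smooth embedded surface \cite[Theorem~2]{Whi87}, \cite[Appendix]{Whi18}.
\item Suppose minimal surfaces with smoothly converging boundaries converge as varifolds. The convergence is smooth near each interior point where the limit has density $1$, and near each boundary point where it has density $1/2$ \cite{All72,All75}.
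\end{enumerate}

Let $N_0=\overline{H^+}\cap\{|z|\le h\}$. This is a ball whose boundary has edges along $H\cap\{z=\pm h\}$.

\begin{lemma}\label{area}
There is a constant $C$, depending only on $H$, such that on every minimal surface in $\overline{H^+}$,
\begin{equation}\label{subharmonic}
  \Delta e^{-w}+C|\nabla z|^2\ge\tfrac13.
\end{equation}
Hence compact minimal surfaces $S\subset N_0$ satisfy $\area(S)\le C_h\length(\partial S)$.
\end{lemma}

\begin{proof}
On a minimal surface with tangent plane $T$, the Laplacian of a function is the trace $\tr_T$ of its ambient Hessian. On each horizontal sphere, $w$ is a linear function of norm one. So for horizontal $T$ and $0\le w\le 1$,
\[
  \tr_T\nabla^2e^{-w}=e^{-w}(1-w^2+2w)\ge 1/e>1/3.
\]
Modulo screw motions, the set of all planes over $\overline{H^+}$ is compact, and \eqref{subharmonic} follows. Since $z$ is harmonic, \eqref{subharmonic} says that $\Delta(e^{-w}+Cz^2/2)\ge1/3$. Now integrate.
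\end{proof}

Next we smooth the edges of $N_0$. Fix a smooth function $\beta$ that vanishes exactly on $(-\infty,0]$, with $\beta(1)=1$ and $\beta''\ge\beta'\ge0$. Let $d$ be the distance to $H$. For small $\eps>0$, put
\[
  \Phi=\beta\Bigl(1-\frac d\eps\Bigr)+\beta\Bigl(1-\frac{h-|z|}\eps\Bigr),
  \qquad N_\eps=\overline{H^+}\cap\{\Phi\le1\}\subset N_0.
\]
Since $H$ is nowhere horizontal, $\partial N_\eps=\{\Phi=1\}$ is a smooth sphere. It agrees with $\partial N_0$ except near the edges.

\begin{lemma}\label{convex}
Let $\eps\ge0$ be small. A compact minimal surface in $\overline{H^+}$ with boundary in $N_\eps$ lies in $N_\eps$. A connected minimal surface in $N_\eps$ that has an interior point on $\partial N_\eps$ lies in $\partial N_\eps$.
\end{lemma}

\begin{proof}
For $\eps=0$, this is the maximum principle. For $\eps>0$, it suffices to show that $\Phi$ is subharmonic on minimal surfaces in $\overline{H^+}$. The second term is a convex function of $z$. Since $H$ is minimal and the Ricci curvature is nonnegative, the ambient Laplacian of $d$ is nonpositive near $H$. Also $\nabla^2d(\nabla d,\cdot)=0$. So $\tr_T\nabla^2d\le C|\nabla^Td|^2$ for every plane $T$, where $\nabla^T$ is the tangential gradient. The Laplacian of the first term is therefore at least $\eps^{-2}(\beta''-C\eps\beta')|\nabla^Td|^2\ge0$.
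\end{proof}

\begin{lemma}\label{foliation}
Let $J\subset H$ be compact. Suppose that, up to a set of area zero, $J$ lies in the positive quadrants or lies in the negative quadrants. Then $J$ has a strictly stable neighborhood in $H$. It also has a neighborhood in $\sS^2\times\RR$ that is foliated by minimal surfaces, with $H$ among the leaves.
\end{lemma}

\begin{proof}
Since $\partial_zw=-cv$, vertical translation gives a nowhere vanishing Jacobi field on each half of $H\setminus(Z\cup Z^*)$. So bounded domains in a quadrant are strictly stable. Suppose no neighborhood of $J$ is strictly stable. The normalized first eigenfunctions of shrinking neighborhoods then have a weak $H^1$ limit $u\ne0$ that vanishes almost everywhere off $J$ and has nonpositive second variation. As $u$ vanishes on two opposite quadrants, it has zero trace on the boundaries of the other two. This contradicts their strict stability.

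On a strictly stable smooth domain, the Jacobi field with boundary values $1$ is positive. So the minimal graphs with small constant boundary values, given by the implicit function theorem, form the foliation.
\end{proof}

\section{Periodic genus-$g$ helicoids: theorem~\ref{theorem1} for $h<\infty$}\label{periodic}

For small $\eps\ge0$, let $\Gamma^\eps=\partial N_\eps\cap\{zv=0\}$. The curve $\Gamma^0$ consists of $X$, the two segments $|z|\le h$ of the axes, and two semicircles at heights $\pm h$. It has crossings at $O$ and $O^*$, and four corners. In $\Gamma^\eps$, each corner is replaced by an arc in $\{v=0\}$ which, in the coordinates $(d,z)$, is a fixed arc scaled by $\eps$. So the lengths and total curvatures of the $\Gamma^\eps$ are bounded.

The image $\gamma^\eps$ in $Q$ is a Jordan curve. It divides the sphere $\partial N_\eps/\rho_Y$ into two closed disks, $A=\{zv\ge0\}$ and $B=\{zv\le0\}$. Each contains an open piece of $H$ and an open piece of a horizontal sphere. By unique continuation,
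\begin{equation}\label{not-minimal}
\text{neither $A$ nor $B$ is a smooth minimal surface, even off a finite set.}
\end{equation}

Let $G$ be the trivial group if $g$ is odd, and let $G=\{1,\mu_E\}$ if $g$ is even. Fix $\eps>0$. We move $\gamma^\eps$ by shrinking $A$ for $t>0$ and shrinking $B$ for $t<0$. Precisely, choose an isotopy of $G$-invariant Jordan curves $\gamma_t\subset\partial N_\eps/\rho_Y$, $-1\le t\le1$, bounding closed disks $A_t$ and $B_t$, as follows.
\begin{enumerate}[\upshape(a)]
\item $A_0=A$ and $B_0=B$. Also $A_t\subset A$ for $t>0$, and $B_t\subset B$ for $t<0$.
\item $O^*\notin\gamma_t$ for $t\ne0$. For small $|t|$, the curve $\gamma_t$ is given near $O^*$ by $\xi_2=t$. If $g$ is even, the same then holds at $O$.
\item If $g$ is odd, all the $\gamma_t$ coincide in a fixed neighborhood of $O$.
\item Away from $O$ and $O^*$, the curves are smooth and vary smoothly.
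\item $A_1$ and $B_{-1}$ are small disks in $H$ with short boundaries. They are close to $O$ if $g$ is odd, and close to fixed points of $\mu_E$ if $g$ is even.
\end{enumerate}
How small they must be is specified in lemma~\ref{barriers}. The lengths and total curvatures of the $\Gamma_t$ are bounded, since this is true of the hyperbolas $xz=t$ near the origin.

Let $\Ss$ be the space of pairs $(t,\Sigma)$, where $\Sigma$ is a $G$-invariant, minimal, admissible disk with $\partial\Sigma=\gamma_t$. Let $\Ss^+$ be the subset on which $\Sigma\subset\overline{H^+}$. If $O\in\partial\Sigma$, then near $O$ the disk is a graph over $\{\xi_2\ge0\}$ or over $\{\xi_2\le0\}$. We say that its sign at $O$ is $+$ or $-$ accordingly, and likewise at $O^*$.

\begin{theorem}[Existence]\label{existence}
For each small $\eps>0$ and each sign $s$, there is a pair $(0,\Sigma)\in\Ss^+$ such that $n(\Sigma)=g$ and $\Sigma$ has sign $s$ at $O$.
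\end{theorem}

\begin{theorem}[Compactness]\label{compact}
\begin{enumerate}[\upshape(1)]
\item For fixed $\eps>0$, the set of $(t,\Sigma)\in\Ss^+$ with $n(\Sigma)\le g$ is compact.
\item Let $\Sigma_i\subset\overline{H^+}$ be minimal admissible disks with $n(\Sigma_i)\le g$ and $\partial\Sigma_i=\gamma^{\eps_i}$, where $\eps_i\to0$. Away from the corners, a subsequence converges in $C^1$ to an embedded $W^{2,4}$ minimal surface $\Sigma$ with boundary $\gamma^0$. The limit is transverse to $Y$, its interior lies in the interior of $N_0$, and its preimage has finite area and total curvature.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{reduction}
Theorems~\ref{existence} and~\ref{compact} imply theorem~\ref{theorem1} for $h<\infty$, apart from the noncongruence assertions.
\end{proposition}

\begin{proof}
Take the disks $\Sigma_i$ of theorem~\ref{existence} for a sequence $\eps_i\to0$. Their limit $\Sigma$ is $G$-invariant, has $g$ interior points on $Y$, and has sign $s$ at $O$. Let
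\[
  M=S\cup\rho_ZS=S\cup\rho_XS.
\]
The two halves lie on opposite sides of $H$. By Schwarz reflection and lemma~\ref{dictionary}, $M$ is smooth and embedded away from the four corners. Near a corner, reflect $M$ once more, about its boundary circle. The copy lies in $\{|z|\ge h\}$, so the union is embedded, and it is smooth by (R2). Thus $M$ has properties (2), (3) and (6), and $S$ is a quarter disk near each corner.

A small sphere about a corner meets $\Sigma_i$ in a single arc, which cuts the disk $\Sigma_i$ into two disks. The outer parts converge in $C^1$, so $\Sigma$ is a disk. The quotient $M/\rho_Y$ consists of two such disks joined along an arc, so it too is a disk. The surface $M$ meets $Y$ at $O$, at $O^*$, and at $g$ points on each side of $H$. Lemma~\ref{topology} gives (4), (5) and the genus.

If $g$ is even, then $\mu_EM=M$, and we let $M_s=M$. Suppose $g$ is odd, and take $s=+$. The double cover of $\Sigma$ is branched at an odd number of interior points, so its boundary is connected. If $\Sigma$ were positive at $O^*$ as well as at $O$, then $X^+$ and $\Gamma^0\cap\{z>0\}$ would close up to a boundary component that omits $X^-$. Hence $M$ is negative at $O^*$. We let $M_+=M$ and $M_-=\mu_EM$.
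\end{proof}

\section{Moving the boundary across $Y$}\label{moving}

In this section we prove theorem~\ref{existence}, assuming theorem~\ref{compact}.

\begin{lemma}\label{barriers}
The set $\Ss^+$ is open in $\Ss$. If $A_1$ and $B_{-1}$ are small enough, then $(1,A_1)$ and $(-1,B_{-1})$ are the only pairs in $\Ss^+$ with $|t|=1$, and both disks are strictly stable.
\end{lemma}

\begin{proof}
Let $(t,\Sigma)\in\Ss^+$. By lemma~\ref{convex}, either the interior of $\Sigma$ lies in the interior of $N_\eps$, or $\Sigma$ is $A_t$ or $B_t$. In the second case, (a) and \eqref{not-minimal} show that $\Sigma$ is contained in $A$ or in $B$. In both cases lemma~\ref{foliation} applies to $J=S\cap H$. For nearby $(t',\Sigma')\in\Ss$, the set $S'\setminus H^+$ lies in the foliated neighborhood of $J$, and $\partial S'\subset\overline{H^+}$. The maximum principle, applied with the leaves, shows that $S'$ does not enter $H^-$.

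Now let $J=\{q,\rho_Yq\}$, where $q$ is the point to which $A_1$ is close. A minimal surface in $N_0$ bounded by the short curve $\Gamma_1$ has small area, by lemma~\ref{area}. By monotonicity, it lies in the foliated neighborhood of $J$. It therefore lies in $H$, and so it is $A_1$. Strict stability also follows from lemma~\ref{foliation}. The same argument applies to $B_{-1}$.
\end{proof}

The next proposition says that a branch of solutions cannot stop.

\begin{proposition}\label{no-end}
There is no compact, open set $K\subset\Ss$ that contains exactly one pair with $|t|=1$, the disk of that pair being $A_1$ or $B_{-1}$.
\end{proposition}

\begin{proof}
Suppose $K$ is such a set. We add finitely many parameters to the equation so that its solutions near $K$ form a manifold.

Orient $Q$ and the $\gamma_t$. This gives each disk a unit normal off $Y$. When $g$ is even, $\mu_E$ reverses both orientations, so it preserves the normal. Let $\psi_1,\dots,\psi_m$ be smooth, $G$-invariant functions on $Q$ that vanish near $Y$, to be chosen below. Let $\Zz$ be the space of triples $(\lambda,t,\Sigma)$, where $\lambda\in\RR^m$ and $\Sigma$ is a $G$-invariant admissible disk with boundary $\gamma_t$ and with mean curvature $\sum\lambda_j\psi_j$ off $Y$. Thus $\Ss=\Zz\cap\{\lambda=0\}$.

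\smallskip\noindent\emph{Charts.}
Fix $(t_0,\Sigma_0)\in K$. Choose a smooth, $G$-invariant vector field on $Q$ that is transverse to $\Sigma_0$ and equals $\pm\partial_y$ near each point of $\Sigma_0\cap Y$. Its flow identifies a neighborhood of $\Sigma_0$ with an open set in $\Pi\times\RR$, where $\Pi$ is a smooth surface. For $t$ near $t_0$, the curve $\gamma_t$ projects to a smooth curve in $\Pi$; near $Y$, the projection is a line in the $\xi$-plane. Identify the disk it bounds with a fixed disk $\Omega$, by equivariant diffeomorphisms that depend continuously on $t$.

Since $F_H$ is $C^{1,1}$, the curve $\gamma_t$ is the graph over $\partial\Omega$ of a $G$-invariant function $u_t\in W^{2,4}(\Omega)$ that depends continuously on $t$. The nearby disks with boundary $\gamma_t$ are the graphs of $u_t+u$, where $u$ lies in the space $\mathcal X$ of $G$-invariant $W^{2,4}$ functions that vanish on $\partial\Omega$. The condition that defines $\Zz$ becomes an equation
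\[
  \Ff(\lambda,t,u)=0,
\]
with values in the space $\mathcal Y$ of $G$-invariant $L^4$ functions. Here $\Ff$ is a quasilinear elliptic operator in divergence form. It has smooth coefficients off $Y$, and near $Y$ it is $\pm\Ll$.

By \eqref{downstairs}, the vector field under the divergence is a smooth function of $u$, $Du$, and finitely many functions on $\Omega$, such as $k$, $|\xi|$ and $Du_t$, that depend continuously on $t$ in $W^{1,4}$. In two dimensions, $W^{1,4}$ is a Banach algebra of continuous functions. Hence $\Ff$ is differentiable in $(\lambda,u)$, and $\Ff$ and this derivative are continuous in $(\lambda,t,u)$. This is true also at $t=0$, where the boundary passes through $Y$. By the $L^p$ estimates, the $C^1$ and $W^{2,4}$ topologies agree on the zero set of $\Ff$.

The operator $\partial_u\Ff:\mathcal X\to\mathcal Y$ is Fredholm of index $0$. Indeed, its principal part has continuous coefficients and is invertible \cite[Theorem~9.15]{GT}, and the remaining terms are compact. The derivative $\partial_{\lambda_j}\Ff$ is the restriction of $\psi_j$ to the disk, times a nonvanishing factor. Since the disk is embedded, such functions are dense in $\mathcal Y$. So we can choose the $\psi_j$ to make $\partial_{(\lambda,u)}\Ff$ surjective at $(0,t_0,\Sigma_0)$, and hence at nearby points. Since $K$ is compact, one finite list of $\psi_j$ works at all its points. By the implicit function theorem, with $t$ as a continuous parameter, a neighborhood of $K$ in $\Zz$ is a topological $(m+1)$-manifold whose boundary is $\{|t|=1\}$.

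\smallskip\noindent\emph{The contradiction.}
Since $K$ is compact and is open in $\Ss$, it has an open neighborhood $U'$ with compact closure in that manifold and with $\overline{U'}\cap\Ss=K$. For a small open ball $\BB\subset\RR^m$ about $0$, put $U=U'\cap\lambda^{-1}(\BB)$. Then $\lambda:U\to\BB$ is proper, and $\partial U$ lies close to the one pair in $K$ with $|t|=1$. At that pair, a function in the kernel of $\partial_u\Ff$ would give a Lipschitz Jacobi field with zero boundary values. By strict stability, $\partial_u\Ff$ is invertible. So, for small $\BB$, the map $\lambda:\partial U\to\BB$ is a homeomorphism.

Thus $U$ retracts properly onto its boundary, which is impossible: in locally finite homology mod $2$, the fundamental class of $\partial U$ bounds in $U$, while its image in $\BB$ is nonzero.
\end{proof}

\begin{proof}[Proof of theorem~\ref{existence}]
We first see how $n$ varies on $\Ss$. By transversality, it is locally constant where $t\ne0$. Consider a pair $(0,\Sigma_0)$, and let $e=\pm1$ be its sign at $O^*$. For nearby $(t,\Sigma)$, the disk is near $O^*$ a graph over $\{e(\xi_2-t)\ge0\}$. This half-plane has $\xi=0$ in its interior exactly when $et<0$. If $g$ is even, the same happens at $O$. If $g$ is odd, nothing changes at $O$. Hence
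\begin{equation}\label{jump}
  n(\Sigma)=
  \begin{cases}
    n(\Sigma_0) &\text{if $et\ge0$},\\
    n(\Sigma_0)+|G| &\text{if $et<0$}.
  \end{cases}
\end{equation}

Let $\Ss'$ be the set of pairs in $\Ss^+$ with $n\equiv g\pmod{|G|}$. It is open and closed in $\Ss^+$. Define a sign $\sigma$ on $\Ss'$ as follows. If $g$ is odd, $\sigma$ is the sign at $O$. If $g$ is even,
\[
  \sigma=(-1)^{(g-n)/2}\cdot
  \begin{cases}
    \sgn t &\text{if $t\ne0$},\\
    \text{the sign at $O$} &\text{if $t=0$}.
  \end{cases}
\]
In both cases $\sigma$ is locally constant. For odd $g$ this follows from (c). For even $g$ it follows from \eqref{jump}, since the signs at $O$ and $O^*$ agree. Also, $\sigma$ takes opposite values at $(1,A_1)$ and $(-1,B_{-1})$, and it equals the sign at $O$ when $t=0$ and $n=g$.

Now let
\[
  K=\{(t,\Sigma)\in\Ss' : n(\Sigma)\le g,\ \sigma(t,\Sigma)=s\}.
\]
This set is compact by theorem~\ref{compact}. By lemma~\ref{barriers}, it contains exactly one pair with $|t|=1$. If the theorem were false, every pair in $K$ with $t=0$ would have $n\le g-|G|$. By \eqref{jump} and lemma~\ref{barriers}, $K$ would then be open in $\Ss$. This contradicts proposition~\ref{no-end}.
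\end{proof}

\section{Compactness}\label{compactness}

We prove the two parts of theorem~\ref{compact} together, passing to subsequences freely. Let $S_i$ be the preimages of the disks. Let $\Gamma$ be the limit of their boundaries, so that $\Gamma$ is some $\Gamma_t$ in part (1) and is $\Gamma^0$ in part (2). Let $N$ be $N_\eps$ or $N_0$ accordingly. By lemma~\ref{convex}, $S_i\subset N$. The curve $\Gamma$ divides $\partial N/\rho_Y$ into two \emph{sides}, one of which contains $A$ or $B$.

The areas of the $S_i$ are bounded, by lemma~\ref{area}. By lemma~\ref{dictionary}, $S_i$, once separated at the crossings, is a smooth surface with right-angled corners. Its Euler characteristic is $2-n(\Sigma_i)$, and its Gauss curvature is at most $1-\frac12|\II|^2$. By the Gauss--Bonnet theorem, the total curvatures are bounded.

\subsection*{Step 1: Convergence away from crossings and corners}
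This step is a local form of \cite[Theorem~3]{Whi87} and of its use in \cite{HW08}. By (R1), there is a finite set $P$, containing the crossings and corners of $\Gamma$, off which the $S_i$ converge smoothly, sheet by sheet. Let $S$ be the limit. Near each point of $\Gamma\setminus P$, exactly one sheet has boundary.

By lemma~\ref{convex}, $S\cap\partial N$ is open and closed in $\partial N\setminus(\Gamma\cup P)$. So if $S$ contains an open piece of a side, then it contains the whole side, and that side is minimal off $P$. A smooth minimal surface in $S$ with an interior point on $\Gamma$ would lie in $\partial N$ and would enter both sides, contrary to \eqref{not-minimal}. Thus
\begin{equation}\label{no-sheet}
\text{no sheet of $S$ without boundary meets $\Gamma$.}
\end{equation}
Since the $S_i$ are embedded, $S\setminus P$ is therefore an embedded surface with boundary $\Gamma\setminus P$, and the multiplicity is one along $\Gamma$. Every component reaches $\Gamma\setminus P$. Otherwise (R2) would give a closed minimal surface in $N_0$, contrary to lemma~\ref{area}. So the multiplicity is one everywhere. Moreover, either $S$ is one of the sides, or its interior misses $\partial N$. In part (2), the first alternative is excluded by \eqref{not-minimal}.

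By (R2) and (R3), the convergence is smooth at the points of $P\setminus\Gamma$. Let $q\in P$ be a smooth point of $\Gamma$. By (R1) and monotonicity, dilations of $S$ about $q$ converge, smoothly off the vertex, to flat cones in the halfspace tangent to $N$. So small spheres about $q$ meet $S$ transversely, in one arc and possibly some closed curves. The closed curves would sweep out punctured disks, which (R2) and \eqref{no-sheet} exclude.

After scaling, the arc converges to a geodesic of length $j\pi$, with $j$ odd, in a closed hemisphere. If $j\ge3$, this geodesic runs along the boundary of the hemisphere. The arc is then a multigraph over the circle in which the sphere meets $\partial N$. It is given by a function $u\ge0$ on an interval $[0,L]$, with $L>2\pi$ and $u(0)=u(L)=0$. The function $u(\theta+2\pi)-u(\theta)$ is nonnegative at $\theta=0$ and nonpositive at $\theta=L-2\pi$. So it has a zero, and the arc is not embedded. Hence $j=1$, the density at $q$ is $1/2$, and the convergence is smooth at $q$ by (R3).

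\subsection*{Step 2: Interior points on $Y$}
At an interior point of $S$ on $Y$, the tangent plane is $\rho_Y$-invariant. If it contained the direction of $Y$, the nearby invariant sheet of $S_i$ would contain a segment of $Y$, which it does not. So the plane is orthogonal to $Y$, and the $S_i$ are locally graphs of even functions $f_i$ that converge smoothly. By lemma~\ref{dictionary}(2), the $F_i$ are bounded in $W^{2,4}$.

\subsection*{Step 3: The crossings}
Suppose $O\in\Gamma$. (The point $O^*$ is treated in the same way.) Near $O$, we have $\partial S_i=H\cap\{xz=\tau_i\}$, where $\tau_i\to0$.

By step 1 and Schwarz reflection, $S\cup\rho_ZS$ is an embedded minimal surface in a punctured ball about $O$. By (R2), it is smooth at $O$. It contains $X\cup Z$, so it is a graph $y=f(x,z)$, and $S$ is the part over two opposite quadrants. We take these to be $\{xz\ge0\}$ and put $\ell=xz-\tau_i$. (In the other case, put $\ell=\tau_i-xz$ and argue symmetrically.) Since $f-f_H$ is smooth and vanishes on the axes, there is a $\Lambda>0$ with $|f-f_H|\le\frac14\Lambda|xz|$ near $O$.

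Consider the barrier
\[
  \bar F=F_H+\Lambda\ell-\Lambda'\ell^2 .
\]
Where $\Lambda'|\ell|\le\Lambda/2$, the gradient $D\bar F$ is bounded independently of $\Lambda'$. There, for small $|\xi|$, equation \eqref{downstairs} gives $\Ll\bar F\le C(\Lambda)-\Lambda'$. Fix $\Lambda'>C(\Lambda)$. Then fix $\delta>0$ so small that, for large $i$, we have $\Lambda'|\ell|\le\Lambda/2$ and $\Ll\bar F<0$ on $\{r\le\delta\}$.

Let $S_i'=S_i\cap\{r\le\delta,\ |y|\le\delta\}$. By step 1, for small $\delta$ and large $i$, the boundary of $S_i'$ consists of part of $\partial S_i$ and of two arcs. The arcs are graphs over $\{r=\delta,\ \ell\ge0\}$, and $y-f_H\le\Lambda\ell/2$ on them. So $\partial S_i'$ lies on or below the graph of $\bar F$. Comparing $S_i'$ with the $y$-translates of that graph gives
\begin{equation}\label{wedge}
  0\le y-f_H\le\Lambda\ell\qquad\text{on $S_i'$.}
\end{equation}

Thus $S_i'$ lies over $\Omega_i=\{r\le\delta,\ \ell\ge0\}$, and the only points over $\partial\Omega_i$ are those of $\partial S_i'$, which is a graph. We now use the classical sliding argument. If two points of $S_i'$ had the same projection, the highest $y$-translate of $S_i'$ that meets $S_i'$ would touch it at interior points only, contrary to the strong maximum principle. So the projection is injective, and the normal component of $\partial_y$ does not change sign on any component of $S_i'$. This Jacobi field, taken nonnegative, is superharmonic, because the Ricci curvature is nonnegative. It has a uniform positive lower bound on $\partial S_i'$, by \eqref{wedge} and step 1, and hence everywhere. Therefore $S_i'$ is the graph of an even function $f_i$ on $\Omega_i$, and the gradients of the $f_i$ are uniformly bounded.

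Take a point of $\Omega_i$ with $r\le\delta/2$, and put $R=r+\sqrt{|\tau_i|}$. On the disk of radius $R/10$ about this point, $|f_i|\le CR^2$ by \eqref{wedge}. After dilation by $1/R$, the boundary curve $\{\ell=0\}$ is uniformly smooth in this disk, and the boundary values $f_H/R^2$ are uniformly smooth too. The scale-invariant $C^{1,\alpha}$ and Schauder estimates \cite[Chapters 6 and 13]{GT} give
\[
  |\nabla f_i|\le CR,\qquad|\nabla^2f_i|\le C.
\]
If $\tau_i\ge0$, then $R\le2r$ on $\Omega_i$. If $\tau_i<0$, then $\Omega_i$ is star-shaped about $0$, and $\nabla f_i(0)=0$ because $f_i$ is even. In both cases $|\nabla f_i|\le Cr$. By lemma~\ref{dictionary}(2), the functions $\Delta F_i$ are uniformly bounded. Since $F_i-F_H$ vanishes on the line $\xi_2=\tau_i$, the boundary $L^p$ estimates bound $F_i$ in $W^{2,4}$ near $\xi=0$.

\smallskip
By steps 1--3, the $\Sigma_i$ converge in $C^1$, away from the corners in part (2), to an embedded $W^{2,4}$ minimal surface $\Sigma$ that is transverse to $Y$. This proves part (2). In part (1), $\Sigma$ is diffeomorphic to $\Sigma_i$, so it is a disk, and $n(\Sigma)\le g$ by transversality. \qed

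\section{Nonperiodic genus-$g$ helicoids: theorem~\ref{theorem1} for $h=\infty$}\label{nonperiodic}

As in \cite{HTW13}, we let $h\to\infty$ and use the following general theorems.
\begin{enumerate}[\upshape(R1)]
\setcounter{enumi}{3}
\item Properly embedded minimal surfaces with locally bounded area and genus converge subsequentially to a smooth, properly embedded minimal surface. The convergence to a two-sided component is smooth with multiplicity one unless that component is stable \cite[Theorem~1.1]{Whi18}.
\item A properly embedded minimal surface in $\sS^2\times\RR$ is connected or is a union of horizontal spheres \cite[Theorem~4.3]{Ros}. If it is stable, it is totally geodesic and the Ricci curvature vanishes on its normal \cite[Theorem~3 and p.~210]{FCS}, so it is horizontal.
\item If a properly embedded minimal surface of finite topology in $\sS^2\times\RR$ contains a vertical line, then its ends are asymptotic to helicoids, possibly of infinite pitch \cite{HW11}.
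\end{enumerate}

Fix $g$ and $s$. Let $M^h$ be the surface of proposition~\ref{reduction}, and let $S^h=M^h\cap\overline{H^+}$. The flux of the harmonic function $z$ through a level of $M^h$ equals its flux through the top circle, which is at most $2\pi$. By the coarea formula,
\[
  \int_{M^h\cap\{a<z<b\}}|\nabla z|^2\le2\pi(b-a).
\]
Multiply \eqref{subharmonic} by $\eta(z)^2$, where $\eta$ has compact support, and integrate by parts on $S^h$. With the Cauchy--Schwarz inequality, this gives
\[
  \int_{S^h}\eta^2\le C\int_{\partial S^h}\eta^2+C\int_{S^h}(\eta^2+\eta'^2)|\nabla z|^2 .
\]
The right side is bounded as $h\to\infty$. So the areas of the $M^h$ are locally bounded.

By (R4), a subsequence converges to a properly embedded minimal surface $M$ that contains $X\cup Z\cup Z^*$. It is two-sided, since $\sS^2\times\RR$ is simply connected. By (R5), it is connected and unstable, so the convergence is smooth with multiplicity one. As in step 2 of section~\ref{compactness}, $M$ is transverse to the compact curve $Y$. Hence it meets $Y$ in $2g+2$ points. In particular, $M\ne H$.

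Near a point of $H\setminus(X\cup Z\cup Z^*)$, the surfaces $M^h$ are disjoint from $H$. If $M$ contained such a point, it would lie locally on one side of $H$ and would therefore equal $H$. This proves (3). The signs at $O$ and $O^*$ pass to the limit, as does invariance under $\mu_E$. For odd $g$, we again take $M_-=\mu_EM_+$.

A smooth Jordan curve in $M/\rho_Y$ is a limit of Jordan curves in the disks $M^h/\rho_Y$. By the maximum principle for $z$, the subdisks they bound stay in a fixed compact slab, so they converge to a disk. Thus $M/\rho_Y$ is an open disk. By lemma~\ref{topology}, $M$ is a $Y$-surface of genus $g$ with two ends.

By (R6), each end is asymptotic to a helicoid, which contains $Z\cup Z^*$. If its pitch differed from that of $H$, it would cross $H$ off the axes at unbounded heights, and so would $M$. Hence it is a vertical translate of $H$. Together with the appendix, this completes the proof of theorem~\ref{theorem1}. \qed

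\appendix

\section{Noncongruence}

Let $0<h\le\infty$, and let $\varphi$ be an isometry of $\sS^2\times\RR$ with $\varphi(M_+)=M_-$. We show that $g$ is odd and that $\varphi$ reverses orientation. (The argument in the appendix of \cite{HTW13} excludes certain finite values of $h$. The one below does not.)

We first show that $\varphi(O)$ is $O$ or $O^*$. For $h=\infty$, we argue as in \cite{HTW13}. Every vertical line meets $H$ infinitely often, so $\varphi(Z)$ is an axis, by (3). If the horizontal great circle $\varphi(X)\subset M_-$ were not at height $0$, then Schwarz reflection about it and about $X$ would make $M_-$ periodic. That is impossible for finite, positive genus.

For $h<\infty$, the map $\rho_Y\varphi\rho_Y\varphi^{-1}$ is an orientation-preserving isometry of $M_-$ that acts trivially on homology. Its Lefschetz number is $-2g<0$. Unless it is the identity, its fixed points are interior and have index $+1$. So it is the identity on $M_-$, and therefore $\varphi(O)\in Y$. Suppose $\varphi(O)$ is neither $O$ nor $O^*$. The vertical segment through it lies in $M_-$ and ends on the top boundary circle. That circle therefore lies directly above $Y$, so $ch\ge\pi$. The segment then meets $H$ at height $\pi/(2c)<h$, contrary to (3).

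Compose $\varphi$ with $\mu_E$ on the left and with $\rho_Y$ on the right, as needed. We obtain an isometry $\varphi'$ that fixes $Z$ pointwise and takes $M_+$ to a surface $M'$, which is $M_-$ or $\mu_EM_-$.

For each of these surfaces, consider the angle $\alpha(z)$ through which the tangent plane turns along $Z$ between heights $0$ and $z$. For $H$, the angle is $cz$. By the boundary maximum principle, the surface is transverse to $H$ along $Z$ for $0<z<h$. So $\alpha(z)-cz$ lies in $(0,\pi)$ if the surface is positive at $O$, and in $(-\pi,0)$ if it is negative. When $h<\infty$, the boundary circle forces $\alpha(h)=ch+\pi/2$ in the first case and $\alpha(h)=ch-\pi/2$ in the second.

Let $\alpha$ and $\alpha'$ be the angles for $M_+$ and $M'$. If $\varphi'$ reversed orientation, then $\alpha'=-\alpha$. But $\alpha+\alpha'$ is positive for large $z$ if $h=\infty$, and it is at least $2ch$ at $z=h$ if $h<\infty$. So $\varphi'$ preserves orientation, $\alpha'=\alpha$, and $M'$ is positive at $O$. Consequently $M'=\mu_EM_-\ne M_-$. It follows that $g$ is odd and that $\varphi$ reverses orientation. \qed

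\end{document}
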